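# Global Finite-Energy Solutions of the Three-Dimensional Maxwell Equations with Retarded Kerr Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maxwell's equations in a medium whose permittivity depends on the past intensity of the electric field. The basic example is the Kerr–Debye model, a quasilinear hyperbolic system with an unsaturated cubic nonlinearity. We prove that in three space dimensions it has a global weak solution for all data of finite energy. The domain is arbitrary, the coefficients may jump across interfaces, and Drude–Lorentz dispersion is allowed. The solution satisfies the energy equality. For regular data it is locally Lipschitz in time with values in $L^2$, and it coincides with a classical solution as long as one exists.

## 1 Introduction

Light in an optical medium $\Omega\subseteq\mathbb R^3$ is described by
$$\partial_tD-\operatorname{curl}H=-j,\qquad \mu\,\partial_tH+\operatorname{curl}E=0, \tag{1.1}$$
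together with laws expressing the displacement $D$ and the current $j$ through the electric field $E$. In a Kerr medium the permittivity grows with the intensity, $D=(\epsilon+a|E|^2)E$. With this instantaneous law, smooth waves can steepen into shocks. A real material needs a time $\tau>0$ to respond, which leads to the *Kerr–Debye model*
$$D=(\epsilon+\chi)E,\qquad \tau\,\partial_t\chi+\chi=a|E|^2. \tag{1.2}$$
It is used, for example, to simulate self-focusing [ZJ93]. The system (1.1)–(1.2) is still quasilinear, because the speed of light depends on the unknown $\chi$.

Local smooth solutions and the limit $\tau\to0$ were studied in [HH00, CH09]. In one dimension, smooth solutions do not form shocks [CH06]. In three dimensions, global strong solutions are known for small data [Kan12]. The multidimensional large-data theory in nonlinear optics concerns semilinear couplings, such as the Maxwell–Bloch and anharmonic oscillator models [DR96, JMR96, DS12]. For nonlinear laws with memory there is the local theory of [BS22]. There is also the work of Dohnal, Ionescu-Tira and Waurick [DIW24], which is global for Lipschitz nonlinearities or for small data. The polarizations in [DIW24] are retarded in every factor, and this excludes (1.2).

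To my knowledge, global existence for (1.1)–(1.2) with large data has been open in three dimensions, even for smooth data in a homogeneous medium. The energy gives only weak compactness, which does not identify $|E|^2$ or $\chi E$. A contraction argument loses a derivative.

This article has three aims. First, we construct global weak solutions for all finite-energy data, for (1.2) and for a class of more general memory kernels. Second, we show that these solutions lose no energy beyond the dissipation in the material law, and that regularity in time persists. Third, we show that they extend the classical solutions.

The method comes from [DIW24], which works in Picard's framework [Pic09] and combines two ideas. A material law with memory becomes accretive in a space with a strong exponential weight in time. A Helmholtz decomposition then separates the gradient part of $E$, which is governed by the material law alone, from a compact remainder. In [DIW24], and later in [Wau26], this splitting yields linear decay estimates. Here we use both ideas to prove compactness for a nonlinear problem. Accretivity excludes oscillations in time. The decomposition reduces oscillations in space to an identity for the material law, and this identity has a favourable sign.

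Several other ideas are borrowed. Accretivity for time-dependent coefficients is as in [PTWW13]. Helmholtz decompositions and weights were used for compactness in a semilinear Maxwell system in [JMR00]. Proposition 4.4 rests on the div–curl argument of Murat and Tartar [Mur78]. The flux estimate in Section 4.1 is modelled on [CET94, CCFS08], and Section 5.2 uses the relative energy method [Daf79].

Section 2 gives the setting and the main result, Theorem 2.4. Section 3 constructs approximate solutions, and Section 4 proves their compactness. Section 5 treats regularity and uniqueness. Section 6 records what remains open.

## 2 The Kerr–Debye system as an evolutionary equation

### 2.1 Maxwell operator and boundary conditions

Let $\Omega\subseteq\mathbb R^3$ be any nonempty open set. All fields are real, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Let $\operatorname{curl}_0$ be the closure in $L^2(\Omega)^3$ of the curl on $C_c^\infty(\Omega)^3$, and let $\operatorname{curl}=\operatorname{curl}_0^*$. Their domains are $H_0(\operatorname{curl})$ and $H(\operatorname{curl})$. These domains encode the boundary condition of a perfect conductor and the transmission conditions at interfaces.

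### 2.2 Material laws

Write $(p*q)(t)=\int_0^tp(t-s)q(s)\,ds$, pointwise in $x$. We consider (1.1) with
$$f=b|E|^2,\qquad w=\psi+\kappa*f,\qquad D=(\epsilon+bw)E,\qquad j=J+\ell*E. \tag{2.1}$$
The function $\psi$ carries the history of the intensity. All coefficients are measurable, and there are constants $c_0>0$ and $\lambda\ge1$ such that the following hold.

**(M1)** The matrices $\epsilon,\mu\in L^\infty(\Omega)^{3\times3}$ are symmetric with $\epsilon,\mu\ge c_0$, and $0\le b\in L^\infty(\Omega)$.

**(M2)** The functions $\kappa,\psi\ge0$ on $[0,\infty)\times\Omega$ are $C^2$ in $t$, with $\kappa(0,\cdot)=1$ and
$$|\partial_t\kappa|+|\partial_t^2\kappa|\le\lambda\kappa,\qquad |\partial_t\psi|+|\partial_t^2\psi|\le\lambda\psi .$$

**(M3)** The matrix $\ell(t,x)$ is $C^1$ in $t$ with $|\ell|+|\partial_t\ell|\le\lambda$, and $J\in H^1(0,\infty;L^2(\Omega)^3)$.

**Example 2.1.** Let $a(x)\ge0$ be bounded and $\tau(x)\ge\tau_0>0$. The choice $b=(a/\tau)^{1/2}$, $\kappa=e^{-t/\tau}$, $\psi=e^{-t/\tau}w_0$ with $w_0\geq0$ gives (1.2) with $\chi=bw$. The medium is linear where $a=0$. Convex combinations of such kernels, and $\kappa=(1+t)^{-\alpha}$, also satisfy (M2). A Drude–Lorentz polarization $\chi_{\rm DL}*E$ corresponds to $\ell=\partial_t\chi_{\rm DL}$.

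Throughout, $m:=\partial_tw-f$.

**Lemma 2.2.** *Let $f\geq 0$ be locally integrable in time, and put $w_0=\psi(0,\cdot)$. Then*
$$|m|\le\lambda w,\qquad|\partial_tm|\le\lambda(f+w),\qquad w(t)\le e^{\lambda t}\Big(w_0+\int_0^tf\Big), \tag{2.2}$$
*and $e^{\lambda t}w$ is nondecreasing. If $\varrho\ge4\lambda$ and $e^{-\varrho t}g\in L^2(0,\infty)$, then for every $x$*
$$\int_0^\infty(\kappa*g)\,g\,e^{-2\varrho t}dt\ge0. \tag{2.3}$$

*Proof.* We have $m=\partial_t\psi+\partial_t\kappa*f$ and $\partial_tm=\partial_t^2\psi+\partial_t\kappa(0)f+\partial_t^2\kappa*f$. Also $\kappa\le e^{\lambda t}$ and $\psi\le e^{\lambda t}w_0$. This gives (2.2) and $\partial_tw\ge-\lambda w$.

For $\operatorname{Re}z=\varrho$, the Laplace transform of $\kappa$ is
$$\hat\kappa(z)=z^{-1}+z^{-2}\big(\partial_t\kappa(0)+\widehat{\partial_t^2\kappa}(z)\big).$$
Hence $|z|^2\operatorname{Re}\hat\kappa(z)\ge\varrho-\lambda-\lambda/(\varrho-\lambda)>0$. Plancherel's theorem gives (2.3). ∎

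### 2.3 Global solutions

The electromagnetic energy is
$$\mathcal E=\frac12\int_\Omega(\epsilon+bw)E\cdot E+\mu H\cdot H .$$
The data have *finite energy* if $E_0,H_0,w_0$ are square integrable and their energy $\mathcal E_0$ is finite. Put $D_0=(\epsilon+bw_0)E_0$ and
$$\mathcal X=\{V\in L^2(\Omega)^3:b^{1/2}V\in L^4(\Omega)^3\},\qquad\mathcal V=\mathcal X\cap H_0(\operatorname{curl}).$$
With the sum norms, these are separable reflexive spaces containing $C_c^\infty(\Omega)^3$. By the Cauchy–Schwarz inequality, $D_0\in\mathcal X^*$.

**Definition 2.3.** A *weak solution* is a pair $E,H\in L^\infty_{\rm loc}([0,\infty);L^2(\Omega)^3)$ with $f\in L^2_{\rm loc}([0,\infty);L^2(\Omega))$ such that, with (2.1), for almost every $t$,
$$\int_\Omega(D(t)-D_0)\cdot V=\int_0^t\!\!\int_\Omega H\cdot\operatorname{curl}_0V-j\cdot V\qquad(V\in\mathcal V), \tag{2.4}$$
$$\int_\Omega\mu(H(t)-H_0)\cdot W=-\int_0^t\!\!\int_\Omega E\cdot\operatorname{curl}W\qquad(W\in H(\operatorname{curl})). \tag{2.5}$$
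Solutions on $(0,T)$ are defined in the same way.

Taking gradients for $V$ and $W$ shows that the divergence constraints propagate.

**Theorem 2.4 (Global finite-energy solutions).** *Assume (M1)–(M3), and let the data have finite energy.*

*(i) There is a global weak solution such that, for almost every $t$,*
$$\mathcal E(t)+\int_0^t\!\!\int_\Omega\Big(\tfrac12f\,\partial_tw+j\cdot E\Big)=\mathcal E_0. \tag{2.6}$$

*(ii) Suppose also that $E_0\in\mathcal V$, $b^{1/2}E_0\in L^6$ and $H_0\in H(\operatorname{curl})$. Then this solution can be chosen with $E,H\in W^{1,\infty}_{\rm loc}([0,\infty);L^2(\Omega)^3)$, and (1.1) holds almost everywhere.*

*(iii) Let $(E',H')\in W^{1,\infty}(0,T;L^2(\Omega)^6)$ be a weak solution on $(0,T)$, and let $E'$, $\partial_tE'$ and $w_0$ be bounded. Then every weak solution with the same data that satisfies (2.6) equals $(E',H')$ on $(0,T)$.*

**Remark 2.5.** For (1.2) with $j=0$ and $a>0$, identity (2.6) is the usual entropy balance
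$$\frac{d}{dt}\Big(\mathcal E+\int_\Omega\frac{\chi^2}{4a}\Big)=-\int_\Omega\frac{\tau}{2a}|\partial_t\chi|^2 .$$

## 3 Approximate solutions

### 3.1 Implicit time discretization

Let $h>0$, $t_k=kh$ and $I_k=(t_{k-1},t_k]$. We look for $E,H$ taking constant values $E^k,H^k$ on $I_k$. The functions $f,w,D,j$ are defined from $E$ by the exact laws (2.1). Put
$$f^k=b|E^k|^2,\qquad w^k=w(t_k),\qquad D^k=(\epsilon+bw^k)E^k,\qquad j^k=j(t_{k-1}).$$
Starting from $E^0=E_0$ and $H^0=H_0$, we require $E^k\in\mathcal V$ and
$$\int_\Omega(D^k-D^{k-1}+hj^k)\cdot V=h\int_\Omega H^k\cdot\operatorname{curl}_0V\quad(V\in\mathcal V),\qquad\mu(H^k-H^{k-1})=-h\operatorname{curl}_0E^k. \tag{3.1}$$
Let $\mathcal E^k$ be the energy of $(E^k,H^k,w^k)$. For symmetric matrices $M$ and $M'\ge0$ we shall use
$$(Mx-M'x')\cdot x\ge\tfrac12Mx\cdot x-\tfrac12M'x'\cdot x'+\tfrac12(M-M')x\cdot x. \tag{3.2}$$
The difference of the two sides is $\frac12M'(x-x')\cdot(x-x')$.

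**Lemma 3.1.** *The scheme (3.1) is solvable, and*
$$\mathcal E^k-\mathcal E^{k-1}+\int_{I_k}\!\int_\Omega\Big(\tfrac12f\,\partial_tw+j^k\cdot E\Big)\le0. \tag{3.3}$$
*There are $C$ and $\Lambda\ge\lambda$ such that, for all small $h$ and all $t$,*
$$\|E(t)\|^2+\|H(t)\|^2+\|j(t)\|^2+\int_\Omega(wf)(t)+\int_0^t\|f\|^2\le Ce^{2\Lambda t},\qquad\|w(t)\|\le Ce^{3\Lambda t}. \tag{3.4}$$

*Proof.* Write $w^k=\tilde w+\beta f^k$, where $\beta=\int_0^h\kappa\,dt\ge he^{-\lambda h}$. The function $0\le\tilde w\in L^2(\Omega)$ and the current $j^k$ depend only on earlier steps. The functional
$$\int_\Omega\tfrac12(\epsilon+b\tilde w)V\cdot V+\tfrac14\beta b^2|V|^4+\tfrac12h^2\mu^{-1}\operatorname{curl}_0V\cdot\operatorname{curl}_0V-(D^{k-1}-hj^k)\cdot V-hH^{k-1}\cdot\operatorname{curl}_0V$$
is continuous, convex and coercive on $\mathcal V$. Let $E^k$ be its minimizer, and define $H^k$ by the second equation in (3.1). The Euler–Lagrange equation is then the first equation in (3.1). Taking $V=E^k$ and applying (3.2) gives (3.3).

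By Lemma 2.2, on $I_k$ we have $f\partial_tw\ge f^2-\lambda e^{\lambda h}w^kf^k$. Moreover $\|j(t)\|\le C+\lambda\int_0^t\|E\|$. Therefore
$$S_k=1+\mathcal E^k+\Big(\int_0^{t_k}\|E\|\Big)^2+\frac12\int_0^{t_k}\|f\|^2$$
satisfies $S_k-S_{k-1}\le\Lambda hS_k$ for some $\Lambda\ge\lambda$ independent of $h\le1$. For $\Lambda h\le\frac12$ this gives $S_k\le e^{2\Lambda t_k}S_0$. Together with Lemma 2.2, this proves (3.4). ∎

### 3.2 Accretivity in weighted spaces

Fix $\varrho\ge4\Lambda$ with $\varrho^2\ge2\lambda/c_0$. Let $d\nu=e^{-2\varrho t}dt\,dx$ on $(0,\infty)\times\Omega$, and let $\|\cdot\|_{\varrho,p}$ be the norm of $L^p_\varrho:=L^p(\nu)$. Put
$$u=b^{1/2}E,\qquad P=\int_0^tj,\qquad A=\varrho w+\tfrac12m\ge w .$$
By (2.2) and (3.4), the functions $E,H,f$ are bounded in $L^2_\varrho$ uniformly in $h$. So are $w,A,j,P$ and their first time derivatives. The field $u$ is bounded in $L^4_\varrho$. Consequently $D=\epsilon E+b^{1/2}wu$ is bounded in
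$$\mathcal Y=L^2_\varrho+b^{1/2}L^{4/3}_\varrho .$$
Elements of $\mathcal Y$ pair with fields $V\in L^2_\varrho$ for which $b^{1/2}V\in L^4_\varrho$.

Define
$$G=\varrho\big((\epsilon+bw)E\cdot E+\mu H\cdot H\big)+\tfrac12f\partial_tw=\varrho(\epsilon E\cdot E+\mu H\cdot H)+Af+\tfrac12f^2 .$$
The weight has made every term on the right nonnegative.

**Lemma 3.2.** *We have $\int(G+j\cdot E)\,d\nu\le\mathcal E_0+Ch$.*

*Proof.* Multiply (3.3) by $e^{-2\varrho t_{k-1}}$ and sum by parts. The energy terms give
$$-\mathcal E_0+\sum_k2\varrho\,\mathcal E^k\int_{I_k}e^{-2\varrho t}dt.$$
On $I_k$, replace $w^k$, $j^k$ and $e^{-2\varrho t_{k-1}}$ by $w(t)$, $j(t)$ and $e^{-2\varrho t}$. By the bounds above, this costs $O(h)$. ∎

## 4 Compactness

Take a sequence $h=h_n\to0$. In Section 4.1 we omit the index $n$. Constants $C$ are independent of $n$ and of the parameter $\delta\in(0,1]$ introduced below. The symbol $o(1)$ refers to $n\to\infty$ with $\delta$ fixed.

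### 4.1 Oscillations in time

Fix $0\le\theta\in C_c^\infty(0,1)$ with $\int\theta=1$, and define
$$Kp(t)=\int\theta(s)p(t+\delta s)\,ds,\qquad B_\delta p(t)=\int\theta'(s)p(t+\delta s)\,ds=-\delta\,\partial_tKp(t).$$
Both operators are bounded on the spaces $L^q_\varrho$, uniformly in $\delta$. A change of variables gives
$$\int Kg\,d\nu\le e^{2\varrho\delta}\int g\,d\nu\quad\text{if }g\ge0,\qquad\int Kg\,d\nu=\int g\,d\nu+O(\delta). \tag{4.1}$$
The second formula holds for $g$ bounded in both $L^1_\varrho$ and $L^\infty(0,1;L^1(\Omega))$.

Write $[p,q]=K(p\cdot q)-Kp\cdot Kq$. Since
$$|[p,q](t)|\le K|q|(t)\int_t^{t+\delta}|\partial_tp|,$$
Hölder's inequality yields
$$\|[w,f]\|_{\varrho,1}+\|[A,f]\|_{\varrho,1}+\|[j,E]\|_{\varrho,1}+\|[P,E]\|_{\varrho,1}+\|[w,u]\|_{\varrho,4/3}\le C\delta. \tag{4.2}$$

**Lemma 4.1.** *With $\delta_i=2^{-i}$, we have $\sum_{i\ge0}\|B_{\delta_i}p\|_{\varrho,4}^4\le C\|p\|_{\varrho,4}^4$.*

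*Proof.* First consider the unweighted estimate on $\mathbb R\times\Omega$. The map $p\mapsto(B_{\delta_i}p)_i$ is bounded from $L^\infty$ to $\ell^\infty L^\infty$. It is bounded from $L^2$ to $\ell^2L^2$ by Plancherel's theorem, because $\theta'$ is smooth and has mean zero. Interpolation gives the bound from $L^4$ to $\ell^4L^4$.

Apply this to $e^{-\varrho t/2}p$, extended by zero. Commuting $B_{\delta_i}$ with the weight produces an operator of norm $O(\delta_i)$, and these errors are summable. ∎

Pass to a subsequence along which $q_i=\lim_n\|B_{\delta_i}u\|_{\varrho,4}$ exists for every $i$. By Lemma 4.1 and Fatou's lemma,
$$q_i\to0\quad\text{as }i\to\infty. \tag{4.3}$$

Let $\hat D$ and $\hat H$ be the piecewise linear interpolants of $D^k$ and $H^k$. For fixed $\delta$,
$$K(\hat D-D),\ \partial_tK(\hat D-D)\to0\ \text{ in }\mathcal Y,\qquad K(\hat H-H),\ \partial_tK(\hat H-H)\to0\ \text{ in }L^2_\varrho. \tag{4.4}$$
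Indeed, for $t\ge h$ each interpolant is the average over $(t-h,t)$ of the corresponding step function. This average can be moved onto the smooth kernel of $K$. Also, the step function with values $D^k$ differs from $D$ by $O(h)$ in $\mathcal Y$.

Put $E^\delta=KE$, $H^\delta=KH$, $w^\delta=Kw$ and $r=b^{1/2}[w,u]$, so that
$$KD=(\epsilon+bw^\delta)E^\delta+r .$$
The averaged counterparts of the energy density and of $G$ are
$$\mathfrak e^\delta=\tfrac12(\epsilon+bw^\delta)E^\delta\cdot E^\delta+\tfrac12\mu H^\delta\cdot H^\delta,$$
$$G^\delta=2\varrho\,\mathfrak e^\delta+\tfrac12b|E^\delta|^2\partial_tw^\delta=\varrho(\epsilon E^\delta\cdot E^\delta+\mu H^\delta\cdot H^\delta)+(KA+\tfrac12Kf)\,b|E^\delta|^2\ge0 .$$

**Lemma 4.2 (Averaged energy balance).** *Uniformly in $s\ge0$,*
$$\int_{t>s}(G^\delta+Kj\cdot E^\delta)\,d\nu=e^{-2\varrho s}\int_\Omega(\mathfrak e^\delta+r\cdot E^\delta)(s)+O\big(\delta+\|B_\delta u\|_{\varrho,4}\big)+o(1). \tag{4.5}$$
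*Moreover,*
$$\liminf_{i\to\infty}\ \liminf_{n\to\infty}\int(G^{\delta_i}+Kj\cdot E^{\delta_i})\,d\nu\ge\mathcal E_0. \tag{4.6}$$

*Proof.* Apply $K$ to (3.1). Test the first equation with $E^\delta(t)\in\mathcal V$ and the second with $H^\delta(t)$, and add. The curl terms cancel. By (4.4),
$$\int_{t>s}\big(\partial_tKD\cdot E^\delta+\mu\,\partial_tH^\delta\cdot H^\delta+Kj\cdot E^\delta\big)\,d\nu=o(1).$$
The first two terms of the integrand add up to
$$\partial_t(\mathfrak e^\delta+r\cdot E^\delta)+\tfrac12b|E^\delta|^2\partial_tw^\delta-r\cdot\partial_tE^\delta .$$
By (4.2),
$$\|r\cdot E^\delta\|_{\varrho,1}\le C\delta,\qquad\|r\cdot\partial_tE^\delta\|_{\varrho,1}=\delta^{-1}\|[w,u]\cdot B_\delta u\|_{\varrho,1}\le C\|B_\delta u\|_{\varrho,4}.$$
Integration by parts in $t$ now gives (4.5).

To prove (4.6), average (4.5) over $s\in(0,\sqrt\delta)$. Since $G^\delta\ge0$, the left side is at most $\int(G^\delta+Kj\cdot E^\delta)\,d\nu+C\sqrt\delta$. On the right, $r\cdot E^\delta$ contributes $O(\sqrt\delta)$. For $V,W\in C_c^\infty(\Omega)^3$, convexity gives
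$$\mathfrak e^\delta\ge(KD-r)\cdot V-\tfrac12(\epsilon+bw^\delta)V\cdot V+\mu H^\delta\cdot W-\tfrac12\mu W\cdot W .$$
For $s\le\sqrt\delta$, equations (3.1) imply
$$\int_\Omega(K\hat D(s)-D_0)\cdot V=O(\sqrt\delta),\qquad\int_\Omega\mu(K\hat H(s)-H_0)\cdot W=O(\sqrt\delta),$$
with constants depending on $V$ and $W$. Also $\|w^\delta(s)-w_0\|\le C\delta^{1/4}$, and $r\cdot V$ contributes $O(\sqrt\delta)$. By (4.3) and (4.4), the left side of (4.6) is therefore at least
$$\mathcal E_0-\tfrac12\int_\Omega(\epsilon+bw_0)(V-E_0)\cdot(V-E_0)-\tfrac12\int_\Omega\mu(W-H_0)\cdot(W-H_0).$$
Test functions are dense in $L^2$ with the locally integrable weight $1+bw_0$. Hence the supremum over $V$ and $W$ is $\mathcal E_0$. ∎

So the averaged fields already account for all the energy. This leaves none for oscillations in time.

**Proposition 4.3.** *With $\delta=\delta_i$, we have $\lim_{i\to\infty}\limsup_{n\to\infty}\|[D,E]\|_{\varrho,1}=0$.*

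*Proof.* Let $v=Kf-b|E^\delta|^2$, which is nonnegative by Jensen's inequality. Direct computation gives
$$KG-G^\delta=\varrho[\epsilon E,E]+\varrho[\mu H,H]+(KA+\tfrac12Kf)\,v+\tfrac12[f,f]+[A,f],$$
$$[D,E]=[\epsilon E,E]+w^\delta v+[w,f]-r\cdot E^\delta .$$
In the first line, every term on the right except $[A,f]$ is nonnegative, and $KA\ge w^\delta$. By (4.2),
$$\|[D,E]\|_{\varrho,1}\le\int(KG-G^\delta)\,d\nu+C\delta .$$
By (4.1) and (4.2), we have $\int Kj\cdot E^\delta\,d\nu=\int j\cdot E\,d\nu+O(\delta)$. Using (4.1) once more, and Lemma 3.2, we obtain
$$\|[D,E]\|_{\varrho,1}\le\mathcal E_0-\int(G^\delta+Kj\cdot E^\delta)\,d\nu+C\delta+Ch .$$
The claim follows from (4.6). ∎

### 4.2 Oscillations in space

We restore the index $n$. Along a subsequence,
$$E_n\rightharpoonup E,\quad H_n\rightharpoonup H,\quad f_n\rightharpoonup\bar f\ \text{ in }L^2_\varrho,\qquad u_n\rightharpoonup b^{1/2}E\ \text{ in }L^4_\varrho,$$
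and $F_n:=D_n+P_n\rightharpoonup F$ in $\mathcal Y$. By linearity,
$$w_n\rightharpoonup w:=\psi+\kappa*\bar f\ge0,\qquad P_n\rightharpoonup P:=\int_0^t(J+\ell*E).$$
Put $e_n=E_n-E$, and fix $0\le\varphi\in C_c^\infty(\Omega)$.

**Proposition 4.4.** *We have $\int\varphi\,F_n\cdot e_n\,d\nu\to0$.*

*Proof.* Let $\hat F_n=\hat D_n+\hat P_n$, where $\hat P_n$ is the time primitive of the step function with values $j^k$. By (3.1),
$$\int_\Omega K\hat F_n(t)\cdot V=\int_\Omega D_0\cdot V\qquad\text{for }V\in\mathcal V\text{ with }\operatorname{curl}_0V=0. \tag{4.7}$$

Fix $\delta$ and $t$, and let $y_n=Ke_n(t)$. Then $y_n\rightharpoonup0$ in $\mathcal X$. The fields $\operatorname{curl}_0KE_n(t)=-\mu\,\partial_tK\hat H_n(t)$ are bounded in $L^2$, so $y_n\rightharpoonup0$ in $\mathcal V$.

Take the Helmholtz decomposition in $\mathbb R^3$,
$$\varphi y_n=\nabla p_n+Z_n,\qquad\operatorname{div}Z_n=0,\quad p_n\in L^6(\mathbb R^3).$$
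Since $\|\nabla Z_n\|_{L^2}=\|\operatorname{curl}(\varphi y_n)\|_{L^2}$, both $Z_n$ and $p_n$ tend weakly to zero in $H^1_{\rm loc}$. Hence they tend strongly to zero in $L^4_{\rm loc}$.

Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\varphi$. Then
$$\varphi y_n=\nabla(\zeta p_n)+(\zeta Z_n-p_n\nabla\zeta).$$
The last bracket tends to zero strongly in $\mathcal X$. Thus $\nabla(\zeta p_n)$ is a curl-free element of $\mathcal V$, and it tends weakly to zero in $\mathcal X$. Since $K\hat F_n(t)$ is bounded in $\mathcal X^*$ and $D_0\in\mathcal X^*$, identity (4.7) gives
$$\int_\Omega\varphi\,K\hat F_n(t)\cdot y_n\to0.$$
By (3.4), these integrals are bounded by $C_\delta e^{4\Lambda t}$. Dominated convergence, (4.4) and $\|\hat P_n-P_n\|_{\varrho,2}\le Ch_n$ now give
$$\int\varphi\,KF_n\cdot KE_n\,d\nu\to\int\varphi\,KF\cdot KE\,d\nu .$$

On the other hand, (4.1) and (4.2) give
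$$\Big|\int\varphi\,(F_n\cdot E_n-KF_n\cdot KE_n)\,d\nu\Big|\le C\delta+C\|[D_n,E_n]\|_{\varrho,1}.$$
Let $n\to\infty$ and then $\delta=\delta_i\to0$. Proposition 4.3 shows that $\int\varphi F_n\cdot E_n\,d\nu\to\int\varphi F\cdot E\,d\nu$. The integrals $\int\varphi F_n\cdot E\,d\nu$ have the same limit. ∎

**Proposition 4.5 (Strong convergence).** *We have $\int\varphi\,|e_n|^2\,d\nu\to0$.*

*Proof.* Since $w_n-w=\kappa*(f_n-\bar f)$, inequality (2.3) gives
$$0\le\int\varphi\,(w_n-w)(f_n-\bar f)\,d\nu .$$
Insert $f_n=b|E|^2+2bE\cdot e_n+b|e_n|^2$. The terms that pair a fixed function with a weakly null sequence tend to zero. Therefore
$$0\le\int\varphi\,\big(2bw_nE\cdot e_n+b(w_n-w)|e_n|^2\big)\,d\nu+o(1). \tag{4.8}$$
Expanding $F_n=(\epsilon+bw_n)(E+e_n)+P_n$ in Proposition 4.4 gives
$$\int\varphi\,bw_nE\cdot e_n\,d\nu=-\int\varphi\,\big((\epsilon+bw_n)e_n\cdot e_n+(P_n-P)\cdot e_n\big)\,d\nu+o(1).$$
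Substituting this into (4.8), we find
$$\int\varphi\,\big(2\epsilon e_n\cdot e_n+b(w_n+w)|e_n|^2+2(P_n-P)\cdot e_n\big)\,d\nu\le o(1).$$
The middle term is nonnegative. For each $x$, the operator $e_n\mapsto P_n-P=\int_0^t\ell*e_n$ has norm at most $\lambda/\varrho^2\le c_0/2$ in $L^2(e^{-2\varrho t}dt)$. Hence the left side is at least $c_0\int\varphi|e_n|^2\,d\nu$. ∎

### 4.3 Proof of Theorem 2.4 (i)

By Proposition 4.5, $E_n\to E$ in $L^2_{\rm loc}([0,\infty)\times\Omega)$. Hence $\bar f=f:=b|E|^2$, and $f_n,w_n,m_n$ converge to $f,w,m$ in $L^1_{\rm loc}$. Along a further subsequence, all of these converge almost everywhere.

It follows that $D_n\rightharpoonup(\epsilon+bw)E$ in $\mathcal Y$. By (4.4), the interpolants $\hat D_n,\hat H_n$ have the same weak limits as $D_n,H_n$. Integrating (3.1) in time and passing to the limit gives (2.4) and (2.5). The bounds (3.4) pass to the limit as well.

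It remains to prove (2.6). The quadratic form
$$\int\big(\varrho\,\epsilon E\cdot E+\varrho\,\mu H\cdot H+(\ell*E)\cdot E\big)\,d\nu$$
is nonnegative by the choice of $\varrho$, so it is weakly lower semicontinuous. Fatou's lemma applies to $A_nf_n+\frac12f_n^2$. Thus Lemma 3.2 gives, for the limit,
$$\int(G+j\cdot E)\,d\nu\le\mathcal E_0 .$$

By (2.5), $KE(t)\in\mathcal V$ and $\operatorname{curl}_0KE=-\mu\,\partial_tKH$. The proof of Lemma 4.2 therefore applies to the limit itself, without the terms $o(1)$. Let $\delta=\delta_i\to0$. Then $B_\delta u\to0$ in $L^4_\varrho$ by Lemma 4.1, and the averaged densities converge in $L^1_\varrho$. From (4.6) and (4.5) we obtain
$$\int(G+j\cdot E)\,d\nu=\mathcal E_0,\qquad\mathcal E(s)=e^{2\varrho s}\int_{t>s}(G+j\cdot E)\,d\nu\quad\text{for a.e. }s .$$
The last expression is locally absolutely continuous in $s$ and equals $\mathcal E_0$ at $s=0$. Its derivative is
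$$2\varrho\,\mathcal E-\int_\Omega(G+j\cdot E)=-\int_\Omega\big(\tfrac12f\partial_tw+j\cdot E\big).$$
This proves (2.6). ∎

## 5 Regularity in time and uniqueness

### 5.1 Proof of Theorem 2.4 (ii)

We estimate difference quotients in the scheme. For $k\ge1$ put
$$X^k=\frac{E^k-E^{k-1}}h,\qquad Y^k=\frac{H^k-H^{k-1}}h,\qquad m^k=\frac1h\int_{I_k}m,\qquad M^k=\epsilon+bw^{k-1}.$$
Since $w^k-w^{k-1}=h(f^k+m^k)$, equations (3.1) read
$$\int_\Omega\big(M^kX^k+b(f^k+m^k)E^k+j^k\big)\cdot V=\int_\Omega H^k\cdot\operatorname{curl}_0V,\qquad\mu Y^k=-\operatorname{curl}_0E^k. \tag{5.1}$$

For $k=0$, set $M^0=M^1$, $m^0=\partial_t\psi(0)$ and $j^0=J(0)$. Define $X^0$ and $Y^0$ by
$$M^0X^0=\operatorname{curl}H_0-b(f^0+m^0)E_0-j^0,\qquad\mu Y^0=-\operatorname{curl}_0E_0.$$
Then (5.1) also holds for $k=0$. Let
$$N^k=\tfrac12\int_\Omega M^kX^k\cdot X^k+\mu Y^k\cdot Y^k.$$
The number $N^0$ does not depend on $h$. It is finite because $bf^0E_0\in L^2$, $|m^0|\le\lambda w_0$ and $\mathcal E_0<\infty$.

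Subtract two consecutive equations (5.1), and test with $X^k$ and $Y^k$. The curl terms cancel. We use (3.2) together with the following pointwise facts:
$$b(f^kE^k-f^{k-1}E^{k-1})\cdot X^k\ge\tfrac h2\,bf^k|X^k|^2,$$
$$b(m^kE^k-m^{k-1}E^{k-1})\cdot X^k\ge-\tfrac h2\,bf^k|X^k|^2-\tfrac1{2h}|m^k-m^{k-1}|^2-hb|m^{k-1}||X^k|^2,$$
$$M^k-M^{k-1}\ge-hb|m^{k-1}|,\qquad|m^{k-1}|\le\lambda e^{\lambda h}w^{k-1}.$$
The first follows from $(|x|^2x-|y|^2y)\cdot(x-y)\ge\frac12|x|^2|x-y|^2$, and the second from Young's inequality. The result is
$$N^k-N^{k-1}\le ChN^k+\frac1{2h}\big(\|m^k-m^{k-1}\|^2+\|j^k-j^{k-1}\|^2\big).$$
Summed over $t_k\le T$, the last term is at most $C\int_0^T(\|\partial_tm\|^2+\|\partial_tj\|^2)$, which is bounded uniformly in $h$.

The discrete Gronwall lemma bounds $N^k$ for $t_k\le T$. Hence the limit satisfies $E,H\in W^{1,\infty}(0,T;L^2)$. By (2.5), $\operatorname{curl}_0E=-\mu\,\partial_tH$. Finally,
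$$\partial_tD=(\epsilon+bw)\partial_tE+b\,\partial_tw\,E$$
is locally integrable, so (1.1) holds almost everywhere. ∎

### 5.2 Proof of Theorem 2.4 (iii)

Primes denote quantities formed from $(E',H')$. By Lemma 2.2, $w'$ and $\partial_tw'$ are bounded. The equations then give $E'\in L^\infty(0,T;\mathcal V)$ and $H'\in L^\infty(0,T;H(\operatorname{curl}))$. Also $\partial_tE'\in L^\infty(0,T;\mathcal X)$. After mollification in time, we may therefore use $E'$ and $H'$ as time-dependent test functions in (2.4) and (2.5).

Put $e=E-E'$, $g=f-f'$ and $z=w-w'=\kappa*g$. The relative energy is
$$R=\tfrac12\int_\Omega(\epsilon+bw)e\cdot e+\mu(H-H')\cdot(H-H').$$
Expanding it gives
$$R=\mathcal E-\int_\Omega(D\cdot E'+\mu H\cdot H')+\tfrac12\int_\Omega(\epsilon+bw)E'\cdot E'+\mu H'\cdot H' .$$
We differentiate the three terms using (2.6), the weak formulation, and the equations for $(E',H')$. With $2bE'\cdot e=g-b|e|^2$, this yields $R(0)=0$ and
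$$\frac{dR}{dt}=-\int_\Omega\Big(\tfrac12g\,\partial_tz+\tfrac12b\,\partial_tw'\,|e|^2+bz\,e\cdot\partial_tE'+(\ell*e)\cdot e\Big).$$
Here $\partial_tz=g+\partial_t\kappa*g$, and
$$\|z(t)\|^2+\|(\partial_t\kappa*g)(t)\|^2\le C_T\int_0^t\|g\|^2.$$
Hence
$$\frac{dR}{dt}+\frac14\|g\|^2\le C_T\Big(R+\int_0^t(R+\|g\|^2)\Big).$$
Gronwall's lemma gives $R=0$. ∎

## 6 Closing remarks

### 6.1 The role of the kernel

The positivity of $\kappa$ keeps the system hyperbolic. The condition $\kappa(0)=1$ produces the term $\frac12f^2$ in $G$. This is the source of the $L^4$ bound, and it makes $w$ regular in time. The theorem does not cover an additional instantaneous Kerr term or a sign-changing Raman kernel. The bound on $\partial_t\chi$ is not uniform as $\tau\to0$, so we make no claim about that limit.

### 6.2 Uniqueness and smoothness

Theorem 2.4 is an existence theory of Leray type. It does not prove uniqueness among weak solutions, and it does not decide whether a smooth three-dimensional solution can become unbounded. By parts (ii) and (iii), such a solution with data as in (ii) would continue past its blow-up time. The continuation is locally Lipschitz in time with values in $L^2$ and satisfies the exact energy balance.
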